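\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{{\rm h}}
\newcommand{\bb}{{\rm b}}
\newcommand{\topol}{{\rm top}}
\newcommand{\mdim}{{\rm mdim}}
\newcommand{\Widim}{{\rm Widim}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\Eb}{{\mathbb E}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\tpi}{\widetilde{\pi}}
\allowdisplaybreaks

\begin{document}

\title[Induced factors for sofic group actions]
{Relative entropy and relative mean dimension of induced factors for sofic group actions}
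\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the relative entropy and the relative mean dimension of the map induced on probability measures by any factor map between actions of a countably infinite sofic group. The two invariants are equal, do not depend on the sofic approximation, and take only the values $-\infty$, $0$ and $+\infty$. The last value occurs exactly when the factor map has a nontrivial relative joining with a Bernoulli shift. The same holds for each fiber over an invariant measure. For amenable groups this recovers and refines a theorem of Liu and Qiao. In contrast, every nonamenable sofic group has an action of zero entropy whose induced action has infinite mean dimension.
\end{abstract}

\maketitle

\section{Introduction}
Topological entropy \cite{AKM65} and mean dimension \cite{Gro99,LW00} are two growth rates attached to an action of an amenable group. The first comes from counting orbit segments and the second from parametrizing them. Following Bowen's work in the measure-preserving setting \cite{Bow10}, they were extended to sofic groups by Kerr and Li \cite{KL11} and by Li \cite{Li13}, respectively. In this generality orbit segments are replaced by finite models of the action. The invariants may then equal $-\infty$, and they may depend on the chosen sofic approximation (for mean dimension see \cite{LL26}).

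A system $(X,G)$ induces a system $(\cM(X),G)$ on its Borel probability measures. For $G=\Zb$, Bauer and Sigmund \cite{BS75} observed that positive entropy of $X$ makes the entropy of $\cM(X)$ infinite. Glasner and Weiss \cite{GW95} proved that zero entropy passes from $X$ to $\cM(X)$, and Burguet and Shi \cite{BS25} proved that positive entropy of $X$ makes even the mean dimension of $\cM(X)$ infinite. Shi and Zhang \cite{SZ25} carried the last result over to amenable groups, and Li and Liu \cite{LL25} described the IE-tuples of $\cM(X)$ for such groups.

The work closest to ours is that of Liu and Qiao \cite{LQ25}. They consider a factor map $\pi:(X,G)\to(Y,G)$, with $G$ amenable, and the induced map $\tpi:\cM(X)\to\cM(Y)$. Their theorem says that the relative entropy and the relative mean dimension of $\tpi$ both vanish if $\pi$ has zero relative entropy, and are both infinite otherwise. Versions for compact subsets and for weighted entropy have appeared since \cite{HW26,Wan26}. These results all assume that the group is amenable, and we know of no earlier version for sofic entropy.

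Our aim is to remove amenability. The obstacle is that finite models of $\cM(X)$ need not come from finite models of $X$, and the entropy of $\pi$ does in fact cease to govern $\tpi$. Its place is taken by disjointness from Bernoulli shifts, which for $G=\Zb$ characterizes zero entropy by Furstenberg's theorem \cite{Fur67}.

Let $\Omega=\{-1,1\}^G$ carry the shift action and the uniform product measure $\beta$, and let $\nu$ be an invariant probability measure on $Y$. A \textbf{Bernoulli joining over $\nu$} is an invariant probability measure on $X\times\Omega$ whose image in $Y\times\Omega$ is $\nu\times\beta$. It is \textbf{trivial} if it has the form $\mu\times\beta$. Put
$$\bb(\pi,\nu)=\begin{cases}
+\infty&\text{if there is a nontrivial Bernoulli joining over $\nu$},\\
0&\text{if Bernoulli joinings over $\nu$ exist and all are trivial},\\
-\infty&\text{if $\nu$ has no invariant lift to $X$},
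\end{cases}$$
and $\bb(\pi)=\sup_\nu\bb(\pi,\nu)$, where $\sup\emptyset=-\infty$. The fiber $K_\nu=\tpi^{-1}(\nu)$ is a subsystem of $\cM(X)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a countably infinite sofic group, $\Sigma$ any sofic approximation of $G$, and $\pi:(X,G)\to(Y,G)$ a factor map. Then:
\begin{itemize}
\item[(i)] $\h_\Sigma(\tpi,G)=\mdim_\Sigma(\tpi,G)=\bb(\pi)$.
\item[(ii)] $\h_\Sigma(K_\nu,G)=\mdim_\Sigma(K_\nu,G)=\bb(\pi,\nu)$ for every invariant probability measure $\nu$ on $Y$.
\item[(iii)] If $\h_\Sigma(\pi,G)>0$, then there is an invariant $\nu$ such that $K_\nu$ has infinite mean dimension with respect to every sofic approximation of $G$.
\end{itemize}
\end{theorem}

Taking $Y$ to be a point, we see that $\cM(X)$ has positive entropy if and only if it has infinite mean dimension, if and only if some invariant measure on $X$ is not disjoint from $(\Omega,\beta)$. For amenable groups the criterion can be restated in terms of the classical invariants.

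\begin{theorem}\label{thm:amenable}
Let $G$ be a countably infinite amenable group and $\pi:(X,G)\to(Y,G)$ a factor map. Then:
\begin{itemize}
\item[(i)] $\h_\topol(\tpi,G)=\mdim(\tpi,G)=\bb(\pi)$. This value is $0$ if $\h_\topol(\pi,G)=0$, and $+\infty$ otherwise.
\item[(ii)] For every invariant probability measure $\nu$ on $Y$ one has $\h_\topol(K_\nu,G)=\mdim(K_\nu,G)=\bb(\pi,\nu)$. This value is $0$ if every invariant lift $\mu$ of $\nu$ has zero relative entropy $\h_\mu(\pi,G)$, and $+\infty$ otherwise.
\end{itemize}
\end{theorem}

Part (i) contains the theorem of Liu and Qiao. Part (ii) refines it even for $G=\Zb$. It shows that infinite mean dimension is attained on a single invariant fiber and says on which ones, whereas the fibers used in \cite{LQ25} change with the scale and with the F{\o}lner set.

When $Y$ is a point, the condition $\bb(\pi)=+\infty$ lies between two entropy conditions. It follows from $\h_\Sigma(X,G)>0$, and it implies that some invariant measure has positive naive entropy in the sense of Bowen and Burton \cite{Bur17} (see \eqref{eq:naive}). Neither implication can be reversed.

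\begin{theorem}\label{thm:examples}
\begin{itemize}
\item[(i)] Every countable nonamenable sofic group $G$ has a system $(X,G)$ such that $\h_\Sigma(X,G)=0$ and $\mdim_\Sigma(\cM(X),G)=+\infty$ for every $\Sigma$.
\item[(ii)] The free group $G$ of countably infinite rank has a system $(X,G)$ carrying an ergodic measure of positive naive entropy, such that $\h_\Sigma(\cM(X),G)=0$ for every $\Sigma$.
\end{itemize}
\end{theorem}

Thus, among countably infinite sofic groups, the Glasner--Weiss theorem characterizes the amenable ones. The system in (i) is an inverse limit of subshifts. We do not know whether it can always be taken to be a subshift.

The proof of Theorem \ref{thm:main} rests on the convexity of the model spaces of $\cM(X)$. Positive entropy lets us choose a model correlated with a random labeling of the sofic approximation, and in the limit this gives a joining. Conversely, a joining attaches a model to each labeling. We average these models against products of perturbed densities, and obtain independently variable coordinates whose number per vertex is as large as we wish. The use of shattering for induced systems goes back to \cite{GW95,KL05}, and the last step of Lemma \ref{lem:core} is close to the key combinatorial lemma of \cite{LL25}. The multi-affine cubes are taken from \cite{BS25}, and models built from random labelings from \cite{Bow10}.

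Section 2 fixes the definitions and reduces Theorem \ref{thm:main} to two implications, which are proved in Sections 3 and 4. Theorems \ref{thm:amenable} and \ref{thm:examples} are proved in Sections 5 and 6.

\section{Preliminaries}
Throughout, $G$ is a countably infinite group with identity $e$, and $\cF(G)$ is the set of its nonempty finite subsets. We write $[m]=\{1,\dots,m\}$, $\mu(f)=\int f\,d\mu$, and $H(t)=-t\log t-(1-t)\log(1-t)$. For a finite set $V$, the symbol $\Eb$ denotes the uniform average over $\{-1,1\}^V$.

\subsection{$G$-systems and sofic groups}
A \textbf{$G$-system} $(X,G)$ is an action of $G$ by homeomorphisms on a nonempty compact metrizable space. A \textbf{factor map} is an equivariant continuous surjection. Shift actions are given by $(g\omega)_h=\omega_{hg}$.

Let $\sigma:G\to\Sym(V)$, $g\mapsto\sigma_g$, be a map, where $V$ is finite, and let $B\in\cF(G)$. Call $v\in V$ \textbf{$B$-good} if $g\mapsto\sigma_gv$ is injective on $B$ and $\sigma_h\sigma_gv=\sigma_{hg}v$ for all $g,h\in B$. A \textbf{sofic approximation} is a sequence $\Sigma=\{\sigma_n:G\to\Sym(V_n)\}$ along which the proportion of $B$-good vertices tends to $1$ for every $B$. The group is \textbf{sofic} if it has one.

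For $a\in\{-1,1\}^V$ and $v\in V$ define $a^v\in\Omega$ by $(a^v)_g=a(\sigma_gv)$. If $v$ is $B$-good and $a$ is uniformly distributed, then
\begin{equation}\label{eq:good}
a^v|_B\text{ is uniformly distributed, and }a^{\sigma_gv}|_B=(ga^v)|_B\text{ for }g\in B.
\end{equation}
For a finite subset $S$ of $G$ or of $V$, let $\chi_S$ be the product of the coordinates indexed by $S$. On $\Omega$ one has $\chi_S\circ g=\chi_{Sg}$.

\subsection{Induced systems and induced factors}
Fix a compatible metric $d$ on $X$. The weak$^\ast$ topology of $\cM(X)$ is given by the Wasserstein distance
$$\rho(\mu,\mu')=\sup\{|\mu(f)-\mu'(f)|:f\text{ is $1$-Lipschitz}\}.$$
This distance is jointly convex, and $x\mapsto\delta_x$ is an isometric embedding. The group acts affinely on $\cM(X)$ by push-forward, and a factor map $\pi:X\to Y$ induces the affine factor map $\tpi(\mu)=\mu\circ\pi^{-1}$.

Let $\lambda$ be a Bernoulli joining. The characters $\chi_S$ span a dense subspace of $C(\Omega)$. Hence $\lambda$ is nontrivial if and only if there are a continuous $f:X\to[-1,1]$ and $D\in\cF(G)$ with
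\begin{equation}\label{eq:nontrivial}
r:=\int f(x)\chi_D(\omega)\,d\lambda(x,\omega)>0.
\end{equation}

\subsection{Relative sofic entropy and relative sofic mean dimension}
Let $(C,d)$ be a compact metric space. Denote by $\sharp(C,\varepsilon,d)$ the largest size of a subset of $C$ with mutual distances greater than $\varepsilon$. A continuous map on $C$ is an \textbf{$\varepsilon$-embedding} if any two points with the same image are at distance less than $\varepsilon$. The least dimension of a polyhedron receiving an $\varepsilon$-embedding of $C$ is $\Widim_\varepsilon(C,d)$. For $C=\emptyset$ both $\log\sharp$ and $\Widim_\varepsilon$ are $-\infty$.

On $X^V$ consider the metrics
$$d_2(\varphi,\varphi')=\Big(\frac1{|V|}\sum_{v\in V}d(\varphi(v),\varphi'(v))^2\Big)^{1/2},\qquad d_\infty(\varphi,\varphi')=\max_{v\in V}d(\varphi(v),\varphi'(v)).$$
For $F\in\cF(G)$, $\delta>0$ and $\psi\in Y^V$ set
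\begin{align*}
\Map(X,F,\delta,\sigma)&=\{\varphi\in X^V:d_2(\varphi\circ\sigma_g,g\varphi)\le\delta\text{ for all }g\in F\},\\
\Map_\psi(X,F,\delta,\sigma)&=\{\varphi\in\Map(X,F,\delta,\sigma):\pi\circ\varphi=\psi\}.
\end{align*}
The \textbf{relative sofic entropy} and the \textbf{relative sofic mean dimension} of $\pi$ are
\begin{align*}
\h_\Sigma(\pi,G)&=\sup_{\varepsilon>0}\inf_{F,\delta}\limsup_{n\to\infty}\sup_{\psi\in Y^{V_n}}\frac{\log\sharp(\Map_\psi(X,F,\delta,\sigma_n),\varepsilon,d_\infty)}{|V_n|},\\
\mdim_\Sigma(\pi,G)&=\sup_{\varepsilon>0}\inf_{F,\delta}\limsup_{n\to\infty}\sup_{\psi\in Y^{V_n}}\frac{\Widim_\varepsilon(\Map_\psi(X,F,\delta,\sigma_n),d_\infty)}{|V_n|}.
\end{align*}
They do not depend on $d$. Relative sofic invariants of this kind were introduced by Luo and by Liang (see \cite{Lia24}). Remark \ref{rem:thick} deals with the variant in which the fibers are thickened. When $Y$ is a point we write $\h_\Sigma(X,G)$ and $\mdim_\Sigma(X,G)$. These are the invariants of \cite{KL11,Li13}; the usual Lebesgue number argument passes between $\Widim$ and open covers.

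The next lemma is a relative sofic form of \cite[Theorem 4.2]{LW00}. We include a proof, which is a version of the random perturbation argument used there.

\begin{lemma}\label{lem:finite}
If $\h_\Sigma(\pi,G)<+\infty$, then $\mdim_\Sigma(\pi,G)\le0$.
\end{lemma}
\begin{proof}
Given $\varepsilon,\theta,L>0$, it suffices to find $\gamma>0$ such that, for every finite $V$ and every closed $C\subset X^V$,
$$\sharp(C,\gamma,d_\infty)\le e^{L|V|}\implies\Widim_\varepsilon(C,d_\infty)\le\theta|V|.$$
Take an $\varepsilon/4$-dense set $\{x_1,\dots,x_m\}\subset X$ and put $\xi_j=\frac4\varepsilon d(\cdot,x_j)$. If $|\xi_j(x)-\xi_j(x')|\le1$ for all $j$, then $d(x,x')<\varepsilon$. Choose $0<\alpha<1/8$ with $2^m(4\alpha)^\theta<e^{-L}$, and let $\gamma=\alpha\varepsilon/4$.

Let $C_0$ be a maximal $\gamma$-separated subset of $C$, and choose $s\in[0,1]^{V\times[m]}$ uniformly at random. For a fixed $\varphi\in C_0$, the probability that more than $\theta|V|$ of the numbers $\xi_j(\varphi(v))+s_{v,j}$ lie within $2\alpha$ of $\Zb$ is at most $2^{m|V|}(4\alpha)^{\theta|V|}<e^{-L|V|}$. So for some $s$ this happens for no $\varphi\in C_0$. Then for every $\varphi\in C$ at most $\theta|V|$ of these numbers lie within $\alpha$ of $\Zb$.

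Let $\zeta:\Rb\to\Rb$ be the continuous function which, for each $l\in\Zb$, equals $l$ on $[l+\alpha,l+1-\alpha]$ and is affine on $[l-\alpha,l+\alpha]$. Its fibers have diameter at most $1$. Therefore $\varphi\mapsto(\zeta(\xi_j(\varphi(v))+s_{v,j}))_{v,j}$ is an $\varepsilon$-embedding of $C$. Its image lies in a bounded part of the $\lfloor\theta|V|\rfloor$-skeleton of the unit cubical complex.
\end{proof}

We can now reduce Theorem \ref{thm:main} to Propositions \ref{prop:joining} and \ref{prop:mdim}. Let $K$ be $\cM(X)$ or $K_\nu$. By convexity of $\rho$, the set $\Map(K,F,\delta,\sigma)$ is \emph{convex}, and the average $\mu=\frac1{|V|}\sum_v\varphi(v)$ of any of its elements satisfies $\rho(g\mu,\mu)\le\delta$ for $g\in F$. So if $K$ has no fixed point, then by compactness there is a pair $(F,\delta)$ for which this set is empty for all $\sigma$. In that case all the quantities in (i), respectively (ii), equal $-\infty$.

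If $K$ has a fixed point, the constant models show that these quantities are nonnegative. When $\bb=0$, Proposition \ref{prop:joining} gives zero entropy, and Lemma \ref{lem:finite} gives zero mean dimension. When $\bb=+\infty$, Proposition \ref{prop:mdim} and the inequality $\mdim_\Sigma(\tpi,G)\ge\mdim_\Sigma(K_\nu,G)$ give infinite mean dimension, and Lemma \ref{lem:finite} gives infinite entropy. Finally, (iii) follows from (i) and (ii), because the Dirac embedding yields $\h_\Sigma(\pi,G)\le\h_\Sigma(\tpi,G)$.

\subsection{Shattering and the Lebesgue lemma}
Let $\Lambda$ be a finite set with $N\ge1$ elements. We say that $A\subset\Rb^\Lambda$ \textbf{$\eta$-shatters} $I\subset\Lambda$ if there are $z^\tau\in A$, for $\tau\in\{-1,1\}^I$, such that
$$z^\tau_i-z^{\tau'}_i\ge\eta\quad\text{whenever }i\in I,\ \tau_i=1,\ \tau'_i=-1.$$
Write $\|z\|=(\frac1N\sum_iz_i^2)^{1/2}$ and $\langle z,t\rangle=\sum_iz_it_i$. We use the following theorem of Mendelson and Vershynin.

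\begin{lemma}[{\cite[Theorem 1]{MV03}}]\label{lem:MV}
There are absolute constants $c_0,C_0>0$ with the following property. If $0<s<1$ and $A\subset[-1,1]^\Lambda$ is a nonempty finite set whose points have mutual $\|\cdot\|$-distances greater than $s$, then $A$ $c_0s$-shatters a set of size at least $\log|A|/(C_0\log(2/s))$.
\end{lemma}

We also use the standard consequence of $\Eb_t\,e^{u\langle z,t\rangle}\le e^{u^2N/2}$ that, for finite $A\subset[-1,1]^\Lambda$,
\begin{equation}\label{eq:max}
\Eb_t\max_{z\in A}\langle z,t\rangle\le\sqrt{2N\log|A|}.
\end{equation}

\begin{lemma}\label{lem:shatter}
For every $0<\theta<1$ there are $c,\eta>0$ with the following property. Suppose that a finite set $A\subset[-1,1]^\Lambda$ satisfies one of the conditions:
\begin{itemize}
\item[(a)] $|A|\ge e^{\theta N}$, and the points of $A$ have mutual $\ell^\infty$-distances greater than $\theta$;
\item[(b)] $\Eb_t\max_{z\in A}\langle z,t\rangle\ge\theta N$.
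\end{itemize}
Then $A$ $\eta$-shatters a set of size at least $cN$.
\end{lemma}
\begin{proof}
For $0<s\le\theta/2$ let $A_0$ be a maximal $s$-separated subset of $(A,\|\cdot\|)$. By Lemma \ref{lem:MV} it suffices to choose $s=s(\theta)$ so that $\frac1N\log|A_0|$ has a positive lower bound depending only on $\theta$.

In case (b) take $s=\theta/2$. Then \eqref{eq:max} gives $\theta N\le sN+\sqrt{2N\log|A_0|}$, so $\log|A_0|\ge\theta^2N/8$.

In case (a) put $\alpha=(2s/\theta)^2$, and divide $[-1,1]$ into $k=\lceil2/\theta\rceil$ intervals of length at most $\theta$. Each $z\in A$ differs from some $z_0\in A_0$ by more than $\theta/2$ in at most $\alpha N$ coordinates. The point $z$ is determined by $z_0$, by the set of these coordinates, and by the intervals containing them. Thus $|A|\le|A_0|(ek/\alpha)^{\alpha N}$. For $s$ small this gives $\log|A_0|\ge\theta N/2$.
\end{proof}

Lebesgue's covering lemma will be used in the following form.

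\begin{lemma}[{cf.\ \cite[Lemma 3.2]{LW00}}]\label{lem:lebesgue}
If a continuous map from $[0,1]^N$ to a polyhedron $P$ never identifies two points lying on opposite faces, then $\dim P\ge N$.
\end{lemma}

\section{Proof of $\h_\Sigma(\tpi,G)>0\implies\bb(\pi)=+\infty$}

\begin{proposition}\label{prop:joining}
If $\h_\Sigma(\tpi,G)>0$, then $\bb(\pi)=+\infty$. If $\nu$ is invariant and $\h_\Sigma(K_\nu,G)>0$, then $\bb(\pi,\nu)=+\infty$.
\end{proposition}
\begin{proof}
In either case, after passing to a subsequence of $\Sigma$, we have $\varepsilon,\theta_0>0$, sets $F_n\nearrow G$, numbers $\delta_n\to0$, maps $\psi_n\in\cM(Y)^{V_n}$, and $(\varepsilon,\rho_\infty)$-separated sets
$$A_n\subset\Map_{\psi_n}(\cM(X),F_n,\delta_n,\sigma_n)\quad\text{with}\quad|A_n|\ge e^{\theta_0|V_n|}.$$
In the second case $\psi_n$ is constantly $\nu$. In the first case we may assume that $\frac1{|V_n|}\sum_v\psi_n(v)$ converges, and we call its limit $\nu$. We shall construct a nontrivial Bernoulli joining over $\nu$. The index $n$ is omitted from $V_n$ and $\sigma_n$.

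By compactness there are continuous $f_1,\dots,f_m:X\to[-1,1]$ and $0<\theta<\min(1,\theta_0/m)$ such that $\rho(\mu,\mu')>\varepsilon$ implies $|\mu(f_j)-\mu'(f_j)|>\theta$ for some $j$. Apply Lemma \ref{lem:shatter}(a) to the vectors $(\varphi(v)(f_j))_{(v,j)\in V\times[m]}$, $\varphi\in A_n$. They $\eta$-shatter a set of size at least $cm|V|$, with $c,\eta$ independent of $n$. Hence they $\eta$-shatter a set $I\times\{j\}$ with $|I|\ge c|V|$. We may assume that $j$ does not depend on $n$, and we put $f=f_j$.

For $a\in\{-1,1\}^V$ let $\varphi_a\in A_n$ be the model corresponding to the sign pattern $a|_I$. Then $\Eb_a[a(v)\,\varphi_a(v)(f)]$ is at least $\eta/2$ for $v\in I$. It is $0$ for $v\notin I$, since $\varphi_a$ depends only on $a|_I$. Define
$$\lambda_n=\frac1{|V|}\sum_{v\in V}\Eb_a\big[\varphi_a(v)\times\delta_{a^v}\big]\in\cM(X\times\Omega),$$
and let $\lambda$ be a limit point of this sequence. Since $\sigma_ev=v$ for all but $o(|V|)$ vertices,
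\begin{equation}\label{eq:corr}
\int f(x)\omega_e\,d\lambda\ge c\eta/2>0.
\end{equation}

Let $u:X\to\Rb$ be Lipschitz, let $w:\Omega\to\Rb$ depend on finitely many coordinates, and let $g\in G$. By \eqref{eq:good}, and since $\rho_2(\varphi_a\circ\sigma_g,g\varphi_a)\le\delta_n$ for large $n$,
\begin{align*}
\int u(gx)w(g\omega)\,d\lambda_n&=\frac1{|V|}\sum_v\Eb_a\big[(g\varphi_a(v))(u)\,w(ga^v)\big]\\
&=\frac1{|V|}\sum_v\Eb_a\big[\varphi_a(\sigma_gv)(u)\,w(a^{\sigma_gv})\big]+o(1).
\end{align*}
As $\sigma_g$ is a permutation, the last average equals $\int u(x)w(\omega)\,d\lambda_n$. So $\lambda$ is invariant.

Next, $\tpi\circ\varphi_a=\psi_n$ does not depend on $a$. For $u\in C(Y)$ and $w$ as above, \eqref{eq:good} therefore gives
\begin{equation}\label{eq:marginal}
\int u(\pi x)w(\omega)\,d\lambda_n=\frac1{|V|}\sum_v\psi_n(v)(u)\,\Eb_aw(a^v)\longrightarrow\nu(u)\beta(w).
\end{equation}
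Thus $\nu$ is invariant and $\lambda$ is a Bernoulli joining over $\nu$. It is nontrivial by \eqref{eq:corr}.
\end{proof}

\begin{remark}\label{rem:thick}
One may replace the condition $\pi\circ\varphi=\psi$ in Section 2.3 by the condition that the two maps are $\delta$-close, uniformly or in mean square. This adds only $o(1)$ to \eqref{eq:marginal}, does not affect Lemma \ref{lem:finite}, and can only increase the invariants. So Theorem \ref{thm:main} also holds for these definitions.
\end{remark}

\section{Proof of $\bb(\pi,\nu)=+\infty\implies\mdim_\Sigma(K_\nu,G)=+\infty$}
The following lemma is the source of the dimension. Its point is that $c$ does not depend on $m$, so that $c|\Lambda|$ may be far larger than $|V|$.

\begin{lemma}\label{lem:core}
For every $0<\kappa<1$ there are $c,\eta>0$ with the following property. Let $U,V$ be nonempty finite sets, $m\in\Nb$ and $\Lambda=U\times[m]$. Let $T_i$, $i\in\Lambda$, be distinct nonempty subsets of $V$ with $T_{(u,j)}\cap T_{(u',j')}=\emptyset$ whenever $u\ne u'$. If $Z:\{-1,1\}^V\to[-1,1]^\Lambda$ satisfies
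$$\sum_{i\in\Lambda}\Eb_a[Z_i(a)\chi_{T_i}(a)]\ge\kappa|\Lambda|,$$
then the convex hull of the range of $Z$ $(\eta/m)$-shatters a set of size at least $c|\Lambda|$.
\end{lemma}
\begin{proof}
For $t\in\{-1,1\}^\Lambda$ consider the nonnegative function
$$p_t(a)=\prod_{u\in U}\Big(1+\frac1m\sum_{j\in[m]}t_{(u,j)}\chi_{T_{(u,j)}}(a)\Big)=\sum_Jm^{-|J|}t_J\chi_{T_J}(a).$$
Here $J$ ranges over the subsets of $\Lambda$ having at most one element in each $\{u\}\times[m]$, and $t_J=\prod_{i\in J}t_i$, $T_J=\bigcup_{i\in J}T_i$. The assumptions make $J\mapsto T_J$ injective. In particular $\Eb_ap_t(a)=1$, so that $z(t)=\Eb_a[p_t(a)Z(a)]$ lies in the convex hull of the range of $Z$.

Write $\widehat{Z_i}(T)=\Eb_a[Z_i(a)\chi_T(a)]$, and put $w(t)=m(z(t)-\Eb_aZ(a))$. Then
$$w_i(t)=\sum_{J\ne\emptyset}m^{1-|J|}\,\widehat{Z_i}(T_J)\,t_J.$$
The monomials $t_J$ are orthonormal, as are the characters $\chi_{T_J}$. Hence
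$$\Eb_t[w_i(t)t_i]=\widehat{Z_i}(T_i),\qquad\Eb_t[w_i(t)^2]\le\sum_J\widehat{Z_i}(T_J)^2\le1.$$
Let $L=2/\kappa$, and let $\overline w_i$ be the truncation of $w_i$ to $[-L,L]$. Since $|w_i-\overline w_i|\le w_i^2/L$, we get
$$\Eb_t\langle\overline w(t),t\rangle\ge\kappa|\Lambda|-|\Lambda|/L=\kappa|\Lambda|/2.$$
So $\{\overline w(t)/L\}_t$ satisfies Lemma \ref{lem:shatter}(b) with $\theta=\kappa^2/4$. It therefore $\eta$-shatters a set $I$ with $|I|\ge c|\Lambda|$, where $c,\eta$ depend only on $\kappa$. Truncation is nondecreasing and $1$-Lipschitz, and $L\ge1$. Thus $\{w(t)\}_t$ also $\eta$-shatters $I$, and $\{z(t)\}_t$ $(\eta/m)$-shatters $I$.
\end{proof}

\begin{proposition}\label{prop:mdim}
If $\bb(\pi,\nu)=+\infty$, then $\mdim_\Sigma(K_\nu,G)=+\infty$.
\end{proposition}

Fix a nontrivial Bernoulli joining $\lambda$ over $\nu$, and $f,D,r$ as in \eqref{eq:nontrivial}. Put $\kappa=r^4/4$, and take $c,\eta$ from Lemma \ref{lem:core}.

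Let $q\ge12/r^4$ be an integer. As $G$ is infinite, there is $Q\subset G$ with $|Q|=q$ such that the sets $Dg$, $g\in Q$, are pairwise disjoint. Let $\cQ$ be the family of four-element subsets of $Q$, and let $m=|\cQ|=\binom q4$. For $S\in\cQ$ put $f_S=\prod_{g\in S}f\circ g$. By invariance and Jensen's inequality,
$$\int\Big(\sum_{g\in Q}f(gx)\chi_{Dg}(\omega)\Big)^4d\lambda\ge r^4q^4.$$
In the expansion of the left side, at most $6q^3\le r^4q^4/2$ terms have a repeated index, and each has absolute value at most $1$. Since $24m\le q^4$, it follows that
\begin{equation}\label{eq:fourth}
\sum_{S\in\cQ}\int f_S(x)\chi_{DS}(\omega)\,d\lambda\ge\frac{r^4q^4}{48}\ge2\kappa m.
\end{equation}
Choose $\varepsilon>0$ such that, for $\mu,\mu'\in\cM(X)$,
\begin{equation}\label{eq:eps}
\rho(\mu,\mu')<\varepsilon\implies|\mu(f_S)-\mu'(f_S)|<\eta/m\quad\text{for all }S\in\cQ.
\end{equation}
Now fix arbitrary $F\in\cF(G)$ and $\delta>0$. Note that $\varepsilon$ does not depend on them.

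\subsection*{Claim 1}
There are a finite set $B\supset DQ$ and a map $\Phi:\Omega\to K_\nu$, depending only on $\omega|_B$, such that
\begin{gather}
\sum_{g\in F}\int\rho(\Phi(g\omega),g\Phi(\omega))^2\,d\beta<\kappa\delta^2/2,\label{eq:defect}\\
\sum_{S\in\cQ}\int\Phi(\omega)(f_S)\,\chi_{DS}(\omega)\,d\beta\ge2\kappa m.\label{eq:trace}
\end{gather}
\begin{proof}
Let $\Phi_B(\omega)$ be the conditional distribution of $x$ given $\omega|_B$ under $\lambda$. It lies in $K_\nu$, because $\pi(x)$ has distribution $\nu$ and is independent of $\omega$. For $B\supset DQ$, inequality \eqref{eq:trace} is the same as \eqref{eq:fourth}. As $B$ increases to $G$ along a sequence, the martingale theorem shows that $\Phi_B(\omega)$ converges almost everywhere to the conditional distribution $\lambda_\omega$ of $x$ given $\omega$. Invariance of $\lambda$ gives $\lambda_{g\omega}=g\lambda_\omega$ almost everywhere. By dominated convergence, \eqref{eq:defect} holds for large $B$.
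\end{proof}

Let $n$ be large, and write $V=V_n$, $\sigma=\sigma_n$ and $C=\Map(K_\nu,F,\delta,\sigma)$. For $E\subset G$ put $\sigma_Eu=\{\sigma_gu:g\in E\}$.

\subsection*{Claim 2}
There are models $\varphi_a\in C$, for $a\in\{-1,1\}^V$, and a set $U\subset V$ with $|U|\ge|V|/(2|D|^2q^2)$, such that $(g,u)\mapsto\sigma_gu$ is injective on $DQ\times U$ and
\begin{equation}\label{eq:claim2}
\sum_{(u,S)\in U\times\cQ}\Eb_a\big[\varphi_a(u)(f_S)\,\chi_{\sigma_{DS}u}(a)\big]\ge\kappa m|U|.
\end{equation}
\begin{proof}
Call a vertex good if it is $(B\cup F\cup BF)$-good. Let $U$ be a maximal set of good vertices for which the sets $\sigma_{DQ}u$ are pairwise disjoint. Every good vertex has the form $\sigma_g^{-1}\sigma_{g'}u$ with $g,g'\in DQ$ and $u\in U$. For large $n$ at least half of the vertices are good, which gives the bound on $|U|$.

Put $\varphi'_a(v)=\Phi(a^v)$. For good $v$ and $g\in F$, \eqref{eq:good} gives $\varphi'_a(\sigma_gv)=\Phi(ga^v)$, and $a^v$ is uniformly distributed on the coordinates in $B\cup BF$. So for large $n$, by \eqref{eq:defect},
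$$\Eb_a\sum_{g\in F}\rho_2(\varphi'_a\circ\sigma_g,g\varphi'_a)^2<\kappa\delta^2/2.$$
By Markov's inequality, $\varphi'_a\notin C$ with probability at most $\kappa/2$. Also, by \eqref{eq:trace}, the left side of \eqref{eq:claim2} is at least $2\kappa m|U|$ when $\varphi_a$ is replaced by $\varphi'_a$.

Let $\varphi_a=\varphi'_a$ if $\varphi'_a\in C$. Otherwise let $\varphi_a$ be the constant map whose value is the $X$-marginal of $\lambda$. This marginal is a fixed point of $K_\nu$, so $\varphi_a\in C$ in both cases. The modification changes each of the $m|U|$ terms by at most $\kappa$.
\end{proof}

\subsection*{Claim 3}
One has $\Widim_\varepsilon(C,\rho_\infty)\ge cm|U|$.
\begin{proof}
For $i=(u,S)\in U\times\cQ$ put $\ell_i(\varphi)=\varphi(u)(f_S)$ and $T_i=\sigma_{DS}u$. By Claim 2, Lemma \ref{lem:core} applies to $Z(a)=(\ell_i(\varphi_a))_i$. The functions $\ell_i$ are affine and $C$ is convex. So there are $I\subset U\times\cQ$ with $|I|\ge cm|U|$, and models $\varphi^\tau\in C$ for $\tau\in\{-1,1\}^I$, such that
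$$\ell_i(\varphi^\tau)-\ell_i(\varphi^{\tau'})\ge\eta/m\quad\text{whenever }\tau_i=1,\ \tau'_i=-1.$$
Define a continuous map $\Xi:[0,1]^I\to C$ by
$$\Xi(s)=\sum_\tau\Big(\prod_{i:\tau_i=1}s_i\prod_{i:\tau_i=-1}(1-s_i)\Big)\varphi^\tau.$$
If $s_i=1$ and $s'_i=0$, then $\ell_i(\Xi(s))-\ell_i(\Xi(s'))\ge\eta/m$, and so $\rho_\infty(\Xi(s),\Xi(s'))\ge\varepsilon$ by \eqref{eq:eps}. Thus the composition of $\Xi$ with any $\varepsilon$-embedding of $C$ identifies no two points on opposite faces. Lemma \ref{lem:lebesgue} gives the claim.
\end{proof}

Claim 3 holds for every $(F,\delta)$ and all large $n$, with the same $\varepsilon$. Therefore
$$\mdim_\Sigma(K_\nu,G)\ge\frac{c}{2|D|^2q^2}\binom q4.$$
Neither $c$ nor $D$ depends on $q$. Letting $q\to\infty$ proves Proposition \ref{prop:mdim}, and with it Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:amenable}}
Let $\{G_n\}$ be a left F{\o}lner sequence of $G$, and put $d_{G_n}(x,x')=\max_{g\in G_n}d(gx,gx')$. Recall the definitions
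\begin{align*}
\h_\topol(\pi,G)&=\sup_{\varepsilon>0}\limsup_{n\to\infty}\sup_{y\in Y}\frac{\log\sharp(\pi^{-1}(y),\varepsilon,d_{G_n})}{|G_n|},\\
\mdim(\pi,G)&=\sup_{\varepsilon>0}\limsup_{n\to\infty}\sup_{y\in Y}\frac{\Widim_\varepsilon(\pi^{-1}(y),d_{G_n})}{|G_n|}.
\end{align*}
For an invariant measure $\mu$ on $X$, the relative entropy $\h_\mu(\pi,G)$ is the supremum of $\lim_nH_\mu(\cP_{G_n}|\cY)/|G_n|$ over finite Borel partitions $\cP$. Here $\cP_F=\bigvee_{g\in F}g^{-1}\cP$, and $\cY$ is the $\sigma$-algebra pulled back from $Y$.

Take $V_n=G_n$, and let $\sigma_n(g)$ be a permutation extending $v\mapsto gv$ on $G_n\cap g^{-1}G_n$. This gives a sofic approximation $\Sigma$. For each $(F,\delta)$ and large $n$, the map $\mu\mapsto(v\mu)_{v\in G_n}$ embeds every fiber of $\tpi$, with the metric $\rho_{G_n}$, isometrically in some $\Map_\psi(\cM(X),F,\delta,\sigma_n)$. So by Theorem \ref{thm:main}(i), both $\h_\topol(\tpi,G)$ and $\mdim(\tpi,G)$ are at most $\bb(\pi)$.

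For systems of a countably infinite amenable group, sofic entropy equals topological entropy \cite{KL13} and sofic mean dimension equals mean dimension \cite{Li13}. Theorem \ref{thm:main}(ii) therefore gives
$$\h_\topol(K_\nu,G)=\mdim(K_\nu,G)=\bb(\pi,\nu).$$
Taking the supremum over $\nu$ yields $\h_\topol(\tpi,G)=\mdim(\tpi,G)=\bb(\pi)$. In particular $\h_\topol(\pi,G)>0$ implies $\bb(\pi)=+\infty$.

The rest of Theorem \ref{thm:amenable} follows from the next lemma. It is a form of the classical relation between relative entropy and relative disjointness (see \cite{Fur67,GTW00}), and we give a direct proof.

\begin{lemma}
Let $G$ be amenable and let $\nu$ be an invariant probability measure on $Y$. Then $\bb(\pi,\nu)=+\infty$ if and only if $\h_\mu(\pi,G)>0$ for some invariant lift $\mu$ of $\nu$. In this case $\h_\topol(\pi,G)>0$.
\end{lemma}
\begin{proof}
Let $\lambda$ be a nontrivial Bernoulli joining over $\nu$ with $X$-marginal $\mu$, and take $f,D,r$ as in \eqref{eq:nontrivial}. Every $F\in\cF(G)$ has a subset $F'$ with $|F'|\ge|F|/|D|^2$ such that the sets $Dg$, $g\in F'$, are pairwise disjoint. Conditionally on $\pi(x)$, the signs $\chi_{Dg}$, $g\in F'$, are independent and uniform.

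Some finite partition $\cP$ of $X$ is not independent of $\chi_D$. So $\iota=\log2-H_\lambda(\chi_D|\cP)$ is positive, and
\begin{equation}\label{eq:naive}
\begin{split}
H_\mu(\cP_F|\cY)&\ge H_\lambda\big((\chi_{Dg})_{g\in F'}\,\big|\,\cY\big)-H_\lambda\big((\chi_{Dg})_{g\in F'}\,\big|\,\cP_F\vee\cY\big)\\
&\ge|F'|\log2-\sum_{g\in F'}H_\lambda(\chi_{Dg}|g^{-1}\cP)\ge\iota|F|/|D|^2.
\end{split}
\end{equation}
This inequality does not use amenability. With $F=G_n$ it gives $\h_\mu(\pi,G)>0$.

Next take $\varepsilon>0$ such that $d(x,x')\le\varepsilon$ implies $|f(x)-f(x')|\le r/2$, and put $N_F=\sup_y\sharp(\pi^{-1}(y),\varepsilon,d_F)$. Condition on $\pi(x)=y$, approximate $x$ by a point of a maximal separated subset of $\pi^{-1}(y)$, and apply \eqref{eq:max}. This gives
$$r|F'|=\int\sum_{g\in F'}f(gx)\chi_{Dg}(\omega)\,d\lambda\le\frac r2|F'|+\sqrt{2|F'|\log N_F}.$$
Hence $\h_\topol(\pi,G)\ge r^2/(8|D|^2)>0$.

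Conversely, let $\mu$ be an invariant lift of $\nu$ with $\h_\mu(\pi,G)>0$. By subadditivity there is a partition $\cP=\{A,X\setminus A\}$ with $h=\lim_nH_\mu(\cP_{G_n}|\cY)/|G_n|>0$. Write $G_n=\{g_1,\dots,g_N\}$. Let $p_i$ be the conditional expectation of $1_A\circ g_i$ given $\cY\vee\bigvee_{j<i}g_j^{-1}\cP$, and put $u_i=1_A\circ g_i-p_i$.

Define $\lambda_n\in\cM(X\times\Omega)$ as follows. The point $x$ has distribution $\mu$. Given $x$, the signs $\omega_g$ are independent, with mean $u_i(x)$ for $g=g_i$ and mean $0$ for $g\notin G_n$. The $u_i$ are martingale differences, so every nonempty product of distinct $u_i$ has zero conditional expectation given $\cY$. Thus $\lambda_n$ projects to $\nu\times\beta$. The chain rule, the bound $H(t)\le2\sqrt{t(1-t)}$ and the Cauchy--Schwarz inequality give
$$\frac1N\sum_{i}\int1_A(g_ix)\,\omega_{g_i}\,d\lambda_n=\frac1N\sum_i\int p_i(1-p_i)\,d\mu\ge\Big(\frac{H_\mu(\cP_{G_n}|\cY)}{2N}\Big)^2.$$
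Let $\lambda$ be a limit point of $\frac1{|G_n|}\sum_{g\in G_n}g\lambda_n$. It is a Bernoulli joining over $\nu$. All these measures have $X$-marginal $\mu$. Approximating $1_A$ in $L^1(\mu)$ by continuous functions, we obtain $\int1_A(x)\omega_e\,d\lambda\ge h^2/4$. So $\lambda$ is nontrivial.
\end{proof}

\section{Proof of Theorem \ref{thm:examples}}
In this section $Y$ is a point.

\subsection{Zero entropy with infinite induced mean dimension}
We use Bowen's theorem \cite{Bow19} that, over a countable nonamenable group, every nontrivial Bernoulli shift factors measurably onto every other. Inverse limits of such factor maps were used in \cite{Bow16} to build measure-preserving actions of zero entropy. Here we also need the bonding maps to be continuous and the entropy bound to be topological.

Put $p_0=1/2$ and $p_n=2^{-n-2}$ for $n\ge1$. Let $\beta_n$ be the product measure on $\{0,1\}^G$ in which the symbol $1$ has probability $p_n$. For $n\ge1$ choose a measurable equivariant map $\phi_n$ carrying $\beta_n$ to $\beta_{n-1}$. For $R\in\cF(G)$ set
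$$X_n(R)=\Big\{x\in\{0,1\}^G:\sum_{h\in R}x_{hg}\le2p_n|R|\text{ for all }g\in G\Big\}.$$
Let $\Theta_{n,R}$ replace $x$ by $0$ on every window $Rg$ where this inequality fails. It is a block code, that is, a continuous equivariant map, and it takes values in $X_n(R)$. By Hoeffding's inequality it changes the coordinate at $e$ with $\beta_n$-probability at most $|R|\exp(-2p_n^2|R|)$. This tends to $0$ as $|R|\to\infty$.

We choose block codes $\psi_n$ of $\{0,1\}^G$ and sets $R_n\in\cF(G)$, for $n\ge1$, such that $\psi_{n+1}$ takes values in $X_n(R_n)$ and
\begin{equation}\label{eq:close}
\beta_n\{x:(\psi_1\cdots\psi_nx)_e\ne(\phi_1\cdots\phi_nx)_e\}<1/4.
\end{equation}
Every measurable equivariant map can be approximated in probability by block codes, which gives $\psi_1$. Suppose that $\psi_1,\dots,\psi_n$ have been chosen. Then \eqref{eq:close} holds at level $n+1$ with $\phi_{n+1}$ in place of $\psi_{n+1}$. Since $(\psi_1\cdots\psi_nx)_e$ depends on finitely many coordinates of $x$, it also holds for every equivariant map sufficiently close to $\phi_{n+1}$ in probability. So we may take $\psi_{n+1}=\Theta_{n,R_n}\circ\phi'$, where $R_n$ is large and then $\phi'$ is a block code close enough to $\phi_{n+1}$.

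Define
$$X=\Big\{(x^n)_{n\ge0}\in\prod_{n\ge0}\{0,1\}^G:x^{n-1}=\psi_n(x^n)\text{ for all }n\ge1\Big\}.$$
For $n\ge1$ the only constant configuration in $X_n(R_n)$ is $\mathbf0$, so $\psi_{n+1}(\mathbf0)=\mathbf0$. Thus $X$ has a fixed point, and $\h_\Sigma(X,G)\ge0$.

\subsection*{Claim 4}
One has $\h_\Sigma(X,G)=0$ for every $\Sigma$.
\begin{proof}
Fix $\varepsilon>0$. The coordinates $x^0,\dots,x^{n-1}$ are block codes of $x^n$. So for every large $n$ there is a finite $B\supset R_n$ such that two points of $X$ with the same pattern $x^n|_B$ are within distance $\varepsilon$.

Let $0<\alpha<1/4$. For $\varphi\in X^V$ put $\overline\varphi(v)=\varphi(v)^n_e\in\{0,1\}$. If $\delta$ is small enough, then every $\varphi\in\Map(X,B,\delta,\sigma)$ satisfies
$$\varphi(v)^n_g=\overline\varphi(\sigma_gv)\quad\text{for all }g\in B,$$
for all $v$ outside a set $E_\varphi$ with $|E_\varphi|\le\alpha|V|$. As $\varphi(v)^n\in X_n(R_n)$, it follows that
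$$\sum_{v\in V}\overline\varphi(v)=\frac1{|R_n|}\sum_{v\in V}\sum_{g\in R_n}\overline\varphi(\sigma_gv)\le(2p_n+\alpha)|V|.$$
The model $\varphi$ is determined, up to $d_\infty$-distance $\varepsilon$, by $\overline\varphi$, by $E_\varphi$, and by the patterns $\varphi(v)^n|_B$ for $v\in E_\varphi$. Hence
$$\frac{\log\sharp(\Map(X,B,\delta,\sigma),\varepsilon,d_\infty)}{|V|}\le H(2p_n+\alpha)+H(\alpha)+\alpha|B|\log2.$$
Let $\alpha\to0$ and then $n\to\infty$.
\end{proof}

Let $\lambda_n$ be the image of $\beta_n$ under the equivariant map
$$x\mapsto\big((\psi_1\cdots\psi_nx,\ \psi_2\cdots\psi_nx,\ \dots,\ \psi_nx,\ x,\ \mathbf0,\ \mathbf0,\dots),\ 2\phi_1\cdots\phi_nx-1\big).$$
It is an invariant measure on $(\prod_{k\ge0}\{0,1\}^G)\times\Omega$ with $\Omega$-marginal $\beta$. By \eqref{eq:close}, $\int(2x^0_e-1)\omega_e\,d\lambda_n\ge1/2$. Each of the closed conditions defining $X$ holds $\lambda_n$-almost everywhere for large $n$. So any limit point of $\{\lambda_n\}$ is a nontrivial Bernoulli joining on $X\times\Omega$. Theorem \ref{thm:main} gives $\mdim_\Sigma(\cM(X),G)=+\infty$, which proves (i).

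\subsection{Positive naive entropy with zero induced entropy}
The \textbf{naive entropy} of an invariant measure $\mu$ is $\sup_\cP\inf_{F\in\cF(G)}H_\mu(\cP_F)/|F|$. Examples with positive naive topological entropy, serving other purposes, appear in \cite{LR21,Liu26}. Like the one in \cite{Liu26}, ours uses infinitely many free factors and loses a small proportion of each finite set at each step.

Let $G$ be freely generated by elements $a_n$ and $s_{n,j,i}$, where $n,i\in\Nb$ and $j\in\Zb/2^n\Zb$. Let $\Gamma_n$ be the subgroup generated by those with first index at most $n$, with $\Gamma_0=\{e\}$. Let $G$ act on $P=\prod_{n\ge1}\Zb/2^n\Zb$ so that $a_n$ adds $1$ to the $n$th coordinate and each $s_{n,j,i}$ acts trivially. The Haar measure of $P$ is ergodic.

For $z\in P$ let $\sim_z^n$ be the equivalence relation on $G$ generated by
$$h\,s_{k,j,i}\,g\sim hg\qquad(k\le n,\ i\in\Nb,\ h\in\Gamma_{k-1},\ g\in G,\ (gz)_k=j),$$
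and let $\sim_z$ be the union of these relations. Note that $g_1\sim^n_{gz}g_2$ if and only if $g_1g\sim^n_zg_2g$. Hence
$$X=\{(z,x)\in P\times\{0,1\}^G:x\text{ is constant on each $\sim_z$-class}\}$$
is closed and invariant. Define an invariant measure $\mu$ on $X$ by choosing $z$ according to Haar measure and then giving the $\sim_z$-classes independent uniform values.

We first show that every Bernoulli joining $\lambda$ on $X\times\Omega$ is trivial. Consider a function $f$ that depends only on $z_1,\dots,z_n$ and on finitely many $x_h$ with $h\in\Gamma_{n-1}$, and that vanishes unless $z_n=j$. As $n$ and $j$ vary, such functions span a dense subspace of $C(X)$. By the definition of $X$ we have $f\circ s_{n,j,i}=f$ for all $i$. So for $D\in\cF(G)$,
$$\int f\chi_D\,d\lambda=\int f\chi_{Ds_{n,j,i}}\,d\lambda\quad\text{for all }i\in\Nb.$$
Infinitely many distinct characters occur on the right. They are orthonormal in $L^2(\lambda)$, so the common value is $0$ by Bessel's inequality. Thus $\lambda$ is trivial, and Theorem \ref{thm:main} gives $\h_\Sigma(\cM(X),G)=0$.

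\subsection*{Claim 5}
The measure $\mu$ is ergodic and has positive naive entropy.
\begin{proof}
The relation $\sim_z^{n-1}$ depends only on $z_1,\dots,z_{n-1}$, and each of its classes lies in a coset $\Gamma_{n-1}g$. For each $g\in G$ and each $s=s_{n,j,i}$, join the cosets $\Gamma_{n-1}g$ and $\Gamma_{n-1}sg$ by an edge. The resulting graph is a forest, since it arises from the Cayley tree of $G$ by contracting subtrees and deleting edges. Call the edge open if $(gz)_n=j$. This event has probability $2^{-n}$ and is independent of $z_1,\dots,z_{n-1}$.

The relation $\sim_z^n$ is generated by $\sim_z^{n-1}$ together with the bijections $hg\mapsto hsg$ along open edges. These bijections preserve $\sim_z^{n-1}$, because $sgz=gz$. As the graph is a forest, $\sim_z^n$ agrees with $\sim_z^{n-1}$ on each coset. Moreover, it relates two cosets only if they are joined by an open path.

Choose a root in each tree. Call a coset leading if it is a root or if its edge towards the root is not open. No two leading cosets are joined by an open path. So for $F\in\cF(G)$,
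$$|F/{\sim_z^n}|\ge\sum_{C\text{ leading}}|(F\cap C)/{\sim_z^{n-1}}|.$$
Integrating gives $\int|F/{\sim_z^n}|\,dz\ge(1-2^{-n})\int|F/{\sim_z^{n-1}}|\,dz$. Let $\cP$ be the partition of $X$ by the value of $x_e$. Then
$$H_\mu(\cP_F)\ge\log2\int|F/{\sim_z}|\,dz\ge|F|\log2\prod_{n\ge1}(1-2^{-n}),$$
so the naive entropy is positive.

For ergodicity, let $u$ be a bounded function of $z$ and of finitely many coordinates of $x$, with zero conditional expectation given $z$. For large $n$ these coordinates lie in $\Gamma_{n-1}$. Put $s=s_{n,0,1}$. By the above, $\sim_z$ agrees with $\sim_z^n$ on $\Gamma_n$. So unless $z_n=0$, no element of $\Gamma_{n-1}$ is equivalent to an element of $\Gamma_{n-1}s$, and then $u$ and $u\circ s$ are conditionally independent given $z$. Hence $|\int u\cdot(u\circ s)\,d\mu|\le2^{-n}\|u\|_\infty^2\to0$. Such functions $u$ are dense in the orthogonal complement of $L^2(P)$. It follows that every invariant function in $L^2(\mu)$ depends only on $z$, and is therefore constant.
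\end{proof}

This proves (ii) and completes the proof of Theorem \ref{thm:examples}.

\end{document}
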